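\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\kk}{\mathbf k}
\newcommand{\VV}{\mathbf V}
\newcommand{\bg}{\mathbf g}
\newcommand{\GG}{\mathbf G}
\newcommand{\cc}{\mathbf c}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cb}{C^\infty_{\rm b}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
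\newtheorem{remark}{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent {\LARGE\bf
On the instantaneous breakdown of the primitive equations for an atmosphere of infinite height
\par}

\vspace{8mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
In meteorology the primitive equations are posed on all pressure levels between the ground and $p=0$. We prove that this initial value problem in general has no bounded smooth solution if the atmosphere has infinite height, which is the case whenever its temperature is bounded away from zero. An arbitrarily small change of the temperature turns any regular initial state into one for which there is no solution with bounded derivatives on any time interval. Allowing the solution to grow like a power $a<1/2$ of the height does not help, and neither do rotation, eddy viscosity or analyticity of the data. For the frictionless equations near a stably stratified state of rest, every vertically localized perturbation that is not geostrophically balanced has this effect for all but finitely many amplitudes. Conversely, the frictionless equations are locally solvable for all analytic data if the height~$H$ is finite. The time for which such solutions are guaranteed to remain of order one is $H^{-1/2}$, which is sharp up to a logarithmic factor.
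}\par\vspace{3mm}

\section{Introduction}

Since the work of Richardson~\cite{rich22}, weather prediction has been understood as an initial value problem for the equations of an ideal gas in hydrostatic balance, which are known as the primitive equations. They are usually written with the pressure~$p$, or its ratio to the surface pressure~$p_s$, as the vertical coordinate~\cite{kasa74,phil57}. The atmosphere then occupies the range $0<p\leqslant p_s$, and no mass is allowed to cross the level $p=0$. Dos Santos Cardoso-Bihlo and Popovych~\cite{card21} determined the complete point symmetry group of this system, constructed exact solutions and found that a constant Coriolis force can be transformed away. Their results are local and do not depend on boundary conditions. They leave aside the question on which the use of the system for forecasting rests, namely whether a given initial state of the whole atmosphere gives rise to a solution.

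The existence theorems known to us concern layers of finite depth. Most of them, following Lions, Temam and Wang~\cite{lion92}, place a lid at a level $p=p_0>0$. Under a lid, the viscous equations have global strong solutions by the theorem of Cao and Titi~\cite{cao07}, which was extended to the full thermodynamic equation in~\cite{coti15,hitt20}, and the inviscid equations are locally solvable for analytic data~\cite{kuka11}. Recent local results cover a heat-conducting gas in a layer~\cite{klei26} and a viscous polytropic atmosphere that meets the vacuum at a finite height~\cite{zoch26}. There are also negative results. Inviscid solutions can blow up after a positive time~\cite{cao15,wong15}, and the inviscid equations are ill-posed in Sobolev spaces near unstable shear flows~\cite{bian24,hank16,ibra21,rena09}. These instabilities do not affect local solvability for analytic data or in the presence of full viscosity.

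The top of the atmosphere has long been known to be delicate in linear theory. The amplitude of gravity waves increases with height~\cite{hine60}, a lid produces spurious oscillations~\cite{lind68}, and the hydrostatic response to local heating displaces the entire column above the heated region~\cite{bann95}. These facts do not by themselves obstruct local solvability. They are shared by the compressible Euler equations, which are locally solvable in classes of bounded functions, see Remark~\ref{rem:Euler} below.

The aim of this paper is to show that the restriction to finite depth cannot be removed from the existence theory. If the atmosphere has infinite height, then the mere existence of a solution that grows more slowly than a power $a<1/2$ of the height imposes a constraint on the initial state. The pressure gradient force aloft is determined by the wind and the temperature aloft. It is, however, also determined by integrating the hydrostatic equation from the ground, and the two values in general disagree. Thus, adding an arbitrarily weak warm bubble to a state for which such a solution exists produces a state for which none exists, however short the time interval. This is proved for the nonlinear equations with arbitrary background flow, Coriolis parameter, prescribed heating and linear dissipation with bounded coefficients. No instability of the background flow is involved.

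A second result is that infinite height is precisely the obstruction. For an atmosphere of finite height~$H$, the frictionless equations without a lid are solvable for all analytic data. The solutions remain of order one for times of order $H^{-1/2}$, and a perturbation of a state of rest shows that this cannot be improved beyond $H^{-1/2}(\ln H)^{3/2}$. The exponents~$1/2$ in both results are those suggested by a scaling symmetry from~\cite{card21}.

We use the Fourier--Laplace transformation as in the theory of initial boundary value problems~\cite{krei70}, together with a weighted estimate of Carleman type. Proving nonexistence for a nonlinear system by exhibiting a hidden necessary condition on the data is in the spirit of~\cite{meti05}. There the condition is microlocal analyticity and comes from short waves. Here it comes from waves of fixed horizontal and very large vertical wavelength, which is why analyticity and viscosity are of no use.

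The paper is organized as follows. Section~\ref{sec:Equations} introduces the equations and the class of solutions. In Section~\ref{sec:Isothermal}, we derive the constraint for an isothermal atmosphere, where no bounds on derivatives are needed. Section~\ref{sec:Estimate} contains the main estimate, and Section~\ref{sec:Nonexistence} the general nonexistence theorem. Perturbations of a state of rest are studied in Section~\ref{sec:Rest} and atmospheres of finite height in Section~\ref{sec:Finite}. In Section~\ref{sec:Conclusion}, we discuss the scope of the results.

\section{The primitive equations}\label{sec:Equations}

In pressure coordinates, the frictionless primitive equations read~\cite{card21,kasa74}
\begin{gather*}
\vv_t+\vv\cdot\nabla\vv+\omega\vv_p+f\vv^\bot+\nabla\phi=0,\quad \phi_p+\frac RpT=0,\quad \nabla\cdot\vv+\omega_p=0,\\
T_t+\vv\cdot\nabla T+\omega T_p-\kappa\frac\omega pT=\frac J{c_p}.
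\end{gather*}
Here $\vv=(v^1,v^2)$ is the horizontal wind, $\vv^\bot=(-v^2,v^1)$, $\omega$ is the material derivative of~$p$, $\phi$ is the geopotential, $T$ is the temperature, $J$ is the heating, $\kappa=R/c_p\in(0,1)$, and $\nabla$ is the gradient in $\xx=(x,y)$. We use dimensionless variables with $R=1$ and take $\xx\in\TT=(\mathbb R/2\pi\mathbb Z)^2$. Passing to $z:=-\ln p$ and $w:=-\omega/p$ and adding dissipation, we obtain the system
\begin{gather}\label{eq:PE}
\begin{split}
&\vv_t+\vv\cdot\nabla\vv+w\vv_z+f\vv^\bot+\nabla\phi=\cA\vv+\mathbf F,\\
&\phi_z=T,\\
&w-w_z=\nabla\cdot\vv,\\
&T_t+\vv\cdot\nabla T+w(T_z+\kappa T)=\cB T+Q.
\end{split}
\end{gather}
Let $\Cb$ denote the space of smooth functions that are bounded together with each of their derivatives. The Coriolis parameter~$f$ is a smooth function of~$\xx$, and $\cA$ and~$\cB$ are linear differential operators in $(\xx,z)$ of arbitrary orders with coefficients in~$\Cb$. An example is the usual eddy diffusion operator
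\begin{equation}\label{eq:Eddy}
\nu_1\Delta+\nu_2\p_pp^2\p_p=\nu_1\Delta+\nu_2(\p_z^2-\p_z),\qquad \nu_1,\nu_2={\rm const}\geqslant0.
\end{equation}

We fix a \emph{reference temperature profile}, which is a smooth function $\Theta\colon\mathbb R\to(0,1]$ with $\Theta'/\Theta\in\Cb$, and assume that the prescribed forcing satisfies $\mathbf F,\,Q/\Theta\in\Cb$. Put
\[
h(z):=\int_0^z\Theta(z')\,\dd z',\qquad H:=h(+\infty)\in(0,+\infty].
\]
Up to a constant factor, $h(z)$ is the geometric height of the level~$z$ in the resting atmosphere with temperature~$\Theta$. We therefore call~$H$ the \emph{height of the atmosphere}.

The upper boundary condition is $\omega\to0$ as $p\to0$. It turns the continuity equation into
\[
w=\cK\nabla\cdot\vv,\qquad (\cK u)(z):=\int_z^\infty e^{z-z'}u(z')\,\dd z'.
\]
The ground is the surface $z=-q(t,\xx)$, where $q:=\ln p_s$. Given the orography $\phi_s(\xx)$, the physical lower boundary condition is
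\begin{equation}\label{eq:Ground}
\phi=\phi_s,\quad w=-q_t-\vv\cdot\nabla q\quad\mbox{at}\quad z=-q.
\end{equation}
In the mathematical literature it is often replaced by
\begin{equation}\label{eq:Rigid}
w=0\quad\mbox{at}\quad z=0.
\end{equation}
Further boundary conditions required by~$\cA$ and~$\cB$ will play no role. All solutions are assumed smooth up to $t=0$ and up to the lower boundary, and initial values carry the subscript~$0$. The symbol $\p^\alpha$ stands for derivatives in $(\xx,z)$, and $\|u\|_{C^j}$ is the supremum of $|\p^\alpha u|$, $|\alpha|\leqslant j$, over the domain under consideration.

\begin{definition}
Fix a level $z_*\geqslant0$ above the ground. An initial state is \emph{regular} if $\vv_0$, $T_0/\Theta$ and $\phi_0-h$ belong to $\Cb$ for $z\geqslant z_*$. A solution of~\eqref{eq:PE} on a time interval $[0,\tau]$, $\tau>0$, is \emph{subcritical} if its initial state is regular and there is $a\in[0,1/2)$ such that for all~$\alpha$
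\begin{equation}\label{eq:Growth}
|\p^\alpha\vv|+|\p^\alpha w|+|\p^\alpha(T/\Theta)|\leqslant C_\alpha\big(1+h(z)\big)^a,\qquad 0\leqslant t\leqslant\tau,\quad z\geqslant z_*.
\end{equation}
\end{definition}

Any state with $\vv_0,T_0,\nabla\phi_0\in\Cb$ and $\inf T_0>0$ is regular, in suitable units, with respect to the horizontal mean~$\Theta$ of~$T_0$, and then $H=\infty$. Solutions with bounded derivatives correspond to $a=0$. The term ``subcritical'' refers to the scaling symmetry
$t\p_t-\vv\cdot\p_\vv-\omega\p_\omega-2\phi\p_\phi-2T\p_T$
of the nonrotating frictionless adiabatic equations~\cite{card21}. Its invariants include $|\vv|^2/\phi$ and $t^2\phi$, so the critical wind speed at a given height is the speed of free fall from this height.

By the \emph{frictionless adiabatic case} we mean that $\cA$, $\cB$, $\mathbf F$ and~$Q$ vanish, $f$ is constant and~\eqref{eq:Ground} is imposed. In this case it is convenient to use the terrain-following coordinate $\zeta:=z+q\geqslant0$, cf.~\cite{phil57}, and the unknown $S:=T/\Theta(\zeta)$. The chain rule brings the boundary value problem into the evolutionary form
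\begin{gather}\label{eq:Sigma}
\begin{split}
&\vv_t+\vv\cdot\nabla\vv+\dot\zeta\vv_\zeta+f\vv^\bot+\mathbf P=0,\\
&S_t+\vv\cdot\nabla S+\dot\zeta(S_\zeta+S\Theta'/\Theta)+\kappa wS=0,\qquad q_t=-\cK D|_{\zeta=0},
\end{split}
\end{gather}
where derivatives are now taken at fixed~$\zeta$ and
\begin{gather*}
D=\nabla\cdot\vv+\vv\cdot\nabla q,\quad \dot\zeta=\cK D-\cK D|_{\zeta=0},\quad w=\cK D-\vv\cdot\nabla q,\\
\mathbf P=\nabla(\phi_s+\cJ S)+\Theta S\nabla q,\quad (\cJ u)(\zeta):=\int_0^\zeta\Theta u\,\dd\zeta'.
\end{gather*}
The vector $\mathbf P$ is the gradient of~$\phi$ at fixed pressure.

\section{A hidden constraint for the isothermal atmosphere}\label{sec:Isothermal}

We first exhibit the obstruction in the simplest situation. Let $\mathbf F=0$ and $Q=0$, and let each of~$\cA$ and~$\cB$ be of the form~\eqref{eq:Eddy}. Consider a solution of~\eqref{eq:PE} in the region $z\geqslant z_*$ such that
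\begin{equation}\label{eq:Uniform}
M(\tau):=\sup\big\{|\vv|+|w|+|T-1|\colon\ 0\leqslant t\leqslant\tau,\ z\geqslant z_*\big\}\to0\quad\mbox{as}\quad\tau\to0.
\end{equation}
Put $T':=T-1$ and fix $\tau$ so small that $M:=M(\tau)\leqslant1$ and $(1+2\nu_2)\tau\leqslant1$, where $\nu_2$ is the coefficient in~$\cB$. By smoothness, $|T'|\leqslant C_0t$ at $z=z_*$ for some~$C_0$. The operator $\p_t+\vv\cdot\nabla+w\p_z-\cB$ maps~$T'$ to $-\kappa wT$, whose modulus is at most~$2M$. For $\varepsilon>0$, it maps $2Mt+C_0te^{z_*-z}+\varepsilon e^{2t+z}$ to a function greater than~$2M$. The comparison principle and the limit $\varepsilon\to0$ give
\begin{equation}\label{eq:Barrier}
|T'|\leqslant2Mt+C_0te^{z_*-z}.
\end{equation}

Fix $\kk\in\mathbb Z^2\setminus\{0\}$ and let $u_\kk$ denote the corresponding Fourier coefficient of a function~$u$. For large $\sigma>0$ we set
\[
\lambda=(1+2i)\sigma,\quad \mu=-\frac{\kappa|\kk|^2}{\lambda^2},\quad
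\langle u\rangle:=\lambda\mu\int_0^\tau\!\!\int_{z_*}^\infty e^{-\lambda t-\mu(z-z_*)}u_\kk\,\dd z\,\dd t.
\]
The essential point is that both $\mathop{\rm Re}\lambda$ and $\mathop{\rm Re}\mu=\frac35|\mu|$ are positive. Hence $|\langle u\rangle|\leqslant4\sup|u|$. If $|u|\leqslant|T'|$, then~\eqref{eq:Barrier} implies $\sigma\langle u\rangle=O(M)+o(1)$. Here $o(1)$ refers to $\sigma\to\infty$ at fixed~$\tau$, and the constants in $O(M)$ depend neither on~$\sigma$ nor on~$\tau$.

The continuity equation allows us to write the advection terms as
$\vv\cdot\nabla u+wu_z=\nabla\cdot(u\vv)+(wu)_z-wu$.
We apply $\langle\cdot\rangle$ to~\eqref{eq:PE} and move all derivatives to the exponential weight. This is justified by inserting a smooth cutoff at large~$z$ and removing it afterwards, since $\vv$, $w$ and~$T$ are bounded and $\phi=O(1+z)$. As $|\mu|=O(\sigma^{-2})$, each $z$-derivative of a bounded function contributes $O(\sigma^{-2})$, including the boundary terms at~$z_*$. The boundary terms vanish at $t=0$ and are exponentially small at $t=\tau$. The four equations thus give
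\begin{gather*}
\lambda\langle\vv\rangle+i\kk\langle\phi\rangle=O(M)+o(1),\qquad
\langle T'\rangle=\mu\big(\langle\phi\rangle-\phi_\kk(0,z_*)+o(1)\big),\\
\langle w\rangle=i\kk\cdot\langle\vv\rangle+O(\sigma^{-2}),\qquad
\lambda^2\langle T'\rangle+\kappa\lambda\langle w\rangle=O(M)+o(1).
\end{gather*}
The first, third and fourth relations yield $\lambda^2\langle T'\rangle=-\kappa|\kk|^2\langle\phi\rangle+O(M)+o(1)$. When this is compared with the second relation, the unknown $\langle\phi\rangle$ cancels by the choice of~$\mu$, and we are left with $\phi_\kk(0,z_*)=O(M)+o(1)$. Letting $\sigma\to\infty$ and then $\tau\to0$, we arrive at the following assertion.

\begin{theorem}\label{thm:Isothermal}
Let $\mathbf F=0$, $Q=0$ and let $\cA$ and~$\cB$ be of the form~\eqref{eq:Eddy}. If a solution of~\eqref{eq:PE} in $z\geqslant z_*$ satisfies $(\vv,w,T)\to(0,0,1)$ uniformly as $t\to0$, then $\nabla\phi_0=0$ for $z\geqslant z_*$.
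\end{theorem}

Consider, for instance, a warm bubble over flat ground, i.e., the condition~\eqref{eq:Ground} with $\phi_s=0$ and the data $\vv_0=0$, $q_0=0$, $T_0=1+\vartheta$, where $\vartheta\geqslant0$ is a nonzero smooth function supported in a small ball in $z>0$. Above the bubble, $\phi_0=z+\int_0^\infty\vartheta\,\dd z$ depends on~$\xx$. Therefore no solution attains these data uniformly, whatever the behavior of its derivatives at infinity.

\begin{remark}\label{rem:Euler}
This failure is caused by the hydrostatic approximation. Written for the velocity and the deviations of $\ln p$ and of the entropy from the isothermal state, the compressible Euler equations with gravity form a symmetric hyperbolic system, and the above data belong to~$\Cb$. A smooth bounded local solution then exists by the theory in uniformly local Sobolev spaces~\cite{kato75}. The ground is not reached for small times because the propagation speed is finite.
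\end{remark}

\section{Weighted estimates in the upper atmosphere}\label{sec:Estimate}

Theorem~\ref{thm:Isothermal} does not exclude that large winds appear at once at great heights, and it concerns a single background state. To remove both restrictions, we have to prove that the nonlinear terms are small instead of assuming it.

We begin with a model equation. For functions on $(0,\infty)\times\TT$, let $|u|_\sigma:=\|e^{-\sigma t}u\|_{L^2}$, let $L^2_\sigma$ be the corresponding space and let $Iu:=\int_0^tu\,\dd t'$. Up to a constant factor, $|u|_\sigma$ is the $L^2$-norm of the Fourier--Laplace transform $\hat u(\lambda,\kk)$ over $\mathop{\rm Re}\lambda=\sigma$, $\kk\in\mathbb Z^2$. The operator~$I$ acts as division by~$\lambda$, and so $|Iu|_\sigma\leqslant\sigma^{-1}|u|_\sigma$. Denote by~$\Pi$ the orthogonal projection onto the frequencies with $\kk\ne0$ and $\frac32\sigma\leqslant\mathop{\rm Im}\lambda\leqslant2\sigma$, and put
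\[
\beta:=\frac\kappa{10\sigma^2}.
\]
Suppose that $\GG_s=\kappa I^2\Delta\GG+\mathbf R$ for $0\leqslant s\leqslant s_1$. Then
\[
(e^{-\beta s}\hat\GG)_s=(\mu-\beta)e^{-\beta s}\hat\GG+e^{-\beta s}\hat{\mathbf R},\qquad \mu=-\kappa|\kk|^2/\lambda^2.
\]
We integrate this equation upwards from $s=0$ for the frequencies with $\mathop{\rm Re}\mu\leqslant\beta$, and downwards from $s=s_1$ for the other ones. In both cases the propagator has modulus at most one. The frequencies selected by~$\Pi$ are of the second kind, because for $\lambda=(1+i\theta)\sigma$ with $\frac32\leqslant\theta\leqslant2$ we have
$\mathop{\rm Re}\mu=\kappa|\kk|^2\sigma^{-2}(\theta^2-1)(\theta^2+1)^{-2}>\beta$.
Minkowski's inequality now gives an estimate that is uniform in~$\kk$.

\begin{lemma}\label{lem:Sideways}
Let $\GG$, $\GG_s$ and $\Delta\GG$ be continuous functions of $s\in[0,s_1]$ with values in~$L^2_\sigma$, and let $\GG_s=\kappa I^2\Delta\GG+\mathbf R$. Then
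\[
e^{-\beta s}|\GG(s)|_\sigma\leqslant|\GG(0)|_\sigma+\mathcal E,\quad |\Pi\GG(0)|_\sigma\leqslant\mathcal E,\quad
\mathcal E:=e^{-\beta s_1}|\GG(s_1)|_\sigma+\int_0^{s_1}e^{-\beta s}|\mathbf R|_\sigma\,\dd s.
\]
\end{lemma}

We now turn to the nonlinear system. Fix $n\in\mathbb N_0$, $\gamma\in(0,\frac18]$, $M\geqslant1$ and an integer~$r$, which will be chosen at the end. For large~$\sigma$, consider a domain
\begin{equation}\label{eq:Domain}
\Omega=[0,t_1]\times\TT\times[z_0,z_1],\qquad \sigma t_1=\beta\big(h(z_1)-h(z_0)\big)=\ell:=(n+10)\ln\sigma,
\end{equation}
and two solutions $(\vv,w,\phi,T)$ and $(\tilde\vv,\tilde w,\tilde\phi,\tilde T)$ of~\eqref{eq:PE} in~$\Omega$. No boundary conditions are imposed. Put
\[
\VV=\tilde\vv-\vv,\quad W=\tilde w-w,\quad \chi=\tilde\phi-\phi,\quad \vartheta=\tilde T-T,\quad \bg=I\nabla\chi,\quad b=\phi_0-h.
\]
We make the following assumptions.
\begin{itemize}\itemsep=0ex
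\item[(A1)] The $C^r$-norms of $\vv$, $w$, $T/\Theta$, $\tilde\vv$, $\tilde w$ and $\tilde T/\Theta$ do not exceed $\sigma^{1-4\gamma}$.
\item[(A2)] The $C^r$-norms of $T_0/\Theta$ and~$b$ do not exceed~$M$.
\item[(A3)] The $C^r$-norms of $\VV_0$ and $\vartheta_0/\Theta$ do not exceed $\sigma^{-n-10}$.
\item[(A4)] $\nabla\chi(t,\xx,z_0)=t^n\big(\cc(\xx)+\mathbf e(t,\xx)\big)$, where $\cc$ has zero mean, $\|\cc\|_{C^r}\leqslant M$ and $\|\mathbf e\|_{C^r}\leqslant\delta\leqslant1$.
\end{itemize}
Our goal is to show that $\cc$ is small. Below, the constants~$C$ depend only on $n$, $\gamma$, $M$, $r$, $\kappa$ and on bounds for finitely many derivatives of $f$, $\Theta'/\Theta$, $Q/\Theta$ and the coefficients of~$\cA$ and~$\cB$. The letter~$m$ denotes a loss of derivatives. It is increased finitely many times and depends only on the orders of~$\cA$ and~$\cB$. Estimates with an index~$j$ hold for $j\leqslant r-r_0$, where $r_0$ depends only on these orders and on~$\gamma$.

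\medskip\noindent{\it Step 1. The background temperature.}
Since $t_1\sigma^{1-4\gamma}\leqslant C\sigma^{-3\gamma}$, integrating the last equation of~\eqref{eq:PE} in time gives
\[
\|(T-T_0)/\Theta\|_{C^j}\leqslant C\sigma^{-3\gamma}\big(1+\|T/\Theta\|_{C^{j+m}}\big).
\]
By (A2), $\|T/\Theta\|_{C^j}\leqslant C+C\sigma^{-3\gamma}\|T/\Theta\|_{C^{j+m}}$. Iterating this inequality $\lceil1/(3\gamma)\rceil$ times and using (A1), we get $\|T/\Theta\|_{C^j}\leqslant C$ and hence
\begin{equation}\label{eq:TT0}
\|(T-T_0)/\Theta\|_{C^j}\leqslant C\sigma^{-3\gamma}.
\end{equation}

\noindent{\it Step 2. Weighted norms.}
Functions on~$\Omega$ are extended by zero to $t>t_1$ when their norms are computed. With $E(z):=e^{-\beta(h(z)-h(z_0))}$, define
\[
\|u\|_j:=\max_{|\alpha|\leqslant j}\ \sup_{z_0\leqslant z\leqslant z_1}E(z)\,|\p^\alpha u(\cdot,\cdot,z)|_\sigma,\qquad
X_j:=\|\VV\|_j+\|W\|_j+\sigma\|\vartheta/\Theta\|_j.
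\]
Note that $E(z_1)=e^{-\sigma t_1}=\sigma^{-n-10}$, and that $X_r\leqslant C\sigma^2$ by (A1). We call a \emph{remainder}, and denote by~$\cR$, any function on~$\Omega$ that satisfies
\[
\|\cR\|_j\leqslant C\big(\sigma^{-3\gamma}X_{j+m}+\sigma^{-n-7}\big).
\]
This property is preserved by spatial differentiation, by the operator~$\sigma I$ and by multiplication by functions whose derivatives are bounded uniformly in~$\sigma$.

\medskip\noindent{\it Step 3. The velocity.}
Subtracting the momentum equations and integrating in time, we find
\begin{equation}\label{eq:V}
\VV+\bg=\VV_0+I\big(\cA\VV-f\VV^\bot-\tilde\vv\cdot\nabla\VV-\tilde w\VV_z-\VV\cdot\nabla\vv-W\vv_z\big)=\cR,
\end{equation}
because $I$ gains the factor $\sigma^{-1}$ and the coefficients are $O(\sigma^{1-4\gamma})$. The same identity shows that $\sigma^{-1}\bg$ is a remainder and that $\|\bg\|_{C^j}\leqslant C\sigma$. The hydrostatic equation gives $\bg_z=I\nabla\vartheta$, so that $\|\bg_z/\Theta\|_j\leqslant C\sigma^{-2}X_{j+1}$ and
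\begin{equation}\label{eq:gz}
\bg_z=\Theta\cR.
\end{equation}
By the continuity equation, $U:=W+\nabla\cdot\bg$ satisfies $U-U_z=\nabla\cdot(\VV+\bg)-\nabla\cdot\bg_z=\cR$. We have
\[
U(z)=e^{z-z_1}U(z_1)+\int_z^{z_1}e^{z-z'}(U-U_z)(z')\,\dd z',
\]
and likewise for each derivative of~$U$. As $\beta\Theta\leqslant\frac12$, the inequality $E(z)e^{z-z'}\leqslant E(z')e^{(z-z')/2}$ holds for $z\leqslant z'$. Consequently $\|U\|_j\leqslant C\sigma^{-n-9}+2\|U-U_z\|_j$, i.e.,
\begin{equation}\label{eq:W}
W+\nabla\cdot\bg=\cR.
\end{equation}

\noindent{\it Step 4. The temperature.}
The difference of the temperature equations is
\[
\vartheta_t+\VV\cdot\nabla T+W(T_z+\kappa T)=\cB\vartheta-\tilde\vv\cdot\nabla\vartheta-\tilde w(\vartheta_z+\kappa\vartheta).
\]
The right hand side is of the form $\Theta\cR$ owing to (A1) and the factor~$\sigma$ in the definition of~$X_j$. On the left hand side, we first replace $T$ by~$T_0$ using~\eqref{eq:TT0}, and then $\VV$ and~$W$ by $-\bg$ and $-\nabla\cdot\bg$ using \eqref{eq:V}, \eqref{eq:W} and (A2). This gives
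\begin{equation}\label{eq:Theta}
\vartheta_t=\bg\cdot\nabla T_0+(\p_zT_0+\kappa T_0)\nabla\cdot\bg+\Theta\cR.
\end{equation}
Since $\vartheta=\vartheta_0+I\vartheta_t$, the relations \eqref{eq:V}, \eqref{eq:W} and~\eqref{eq:Theta} imply
\begin{equation}\label{eq:Xg}
X_j\leqslant C\big(\|\bg\|_{j+1}+\sigma^{-3\gamma}X_{j+m}+\sigma^{-n-7}\big).
\end{equation}

\noindent{\it Step 5. Reduction to the model equation.}
The variable coefficients in~\eqref{eq:Theta} are not small, but they can be collected into a vertical derivative. Indeed, $T_0=\Theta+b_z$, and thus for $B:=\bg\cdot\nabla b+(T_0+\kappa b)\nabla\cdot\bg$ we have
\[
\bg\cdot\nabla T_0+(\p_zT_0+\kappa T_0)\nabla\cdot\bg=\kappa\Theta\nabla\cdot\bg+B_z-\bg_z\cdot\nabla b-(T_0+\kappa b)\nabla\cdot\bg_z.
\]
The last two terms are of the form $\Theta\cR$ by~\eqref{eq:gz}. We insert the result into $\bg_z=I\nabla\vartheta_0+I^2\nabla\vartheta_t$ and use (A3) and the identity $\nabla(\nabla\cdot\bg)=\Delta\bg$, which holds since $\bg$ is a gradient. For $\GG:=\bg-I^2\nabla B$ we obtain
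$\GG_z=\kappa\Theta I^2\Delta\bg+\sigma^{-2}\Theta\cR$.
Moreover, $\|\GG\|_{C^j}\leqslant C\sigma$, and $\GG-\bg=\cR$ because $\sigma^{-1}\bg$ is a remainder. In terms of the variable $s=h(z)-h(z_0)\in[0,\ell/\beta]$, it follows that
\[
\GG_s=\kappa I^2\Delta\GG+\mathbf R,\qquad \mathbf R=\sigma^{-2}\cR\quad\mbox{for}\quad t\leqslant t_1.
\]
After extending $\GG$ by zero, the same equation holds for $t>t_1$ with $\mathbf R:=-\kappa I^2\Delta\GG$. This part of~$\mathbf R$ and its derivatives are bounded by $C\sigma t^2$, so their norms in $L^2_\sigma$ are at most $C\sigma e^{-\sigma t_1}=C\sigma^{-n-9}$.

We apply Lemma~\ref{lem:Sideways} to the horizontal derivatives of~$\GG$ of order at most~$j$. The length of the $s$-interval is $O(\sigma^2\ln\sigma)$, and hence
$\mathcal E\leqslant C(\sigma^{-2\gamma}X_{j+m}+\sigma^{-n-6})$.
By (A4), the horizontal derivatives of~$\bg$ at $z=z_0$ have norms at most $C\sigma^{-n-3/2}$ in~$L^2_\sigma$. The derivatives of~$\bg$ that involve~$\p_z$ are remainders by~\eqref{eq:gz}, and so is $\GG-\bg$. In view of~\eqref{eq:Xg}, the two inequalities of the lemma therefore give
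\begin{gather}
X_j\leqslant C\sigma^{-n-3/2}+C\sigma^{-2\gamma}X_{j+m},\label{eq:Iteration}\\
|\Pi\bg(z_0)|_\sigma\leqslant C\big(\sigma^{-2\gamma}X_m+\sigma^{-n-6}\big).\label{eq:Trace}
\end{gather}

\noindent{\it Step 6. Iteration.}
Let $N=\lceil(n+4)/(2\gamma)\rceil$ and choose $r=r_0+(N+2)m$. Applying~\eqref{eq:Iteration} $N$ times and using $X_r\leqslant C\sigma^2$, we get $X_m\leqslant C\sigma^{-n-3/2}$. Then~\eqref{eq:Trace} becomes
\[
|\Pi\bg(z_0)|_\sigma\leqslant C\sigma^{-n-3/2-2\gamma}.
\]
On the other hand, (A4) shows that $\bg(z_0)$ differs from the function $t^{n+1}\cc/(n+1)$ on $(0,\infty)\times\TT$ by at most $C\delta\sigma^{-n-3/2}+C\sigma^{-n-10}$ in~$L^2_\sigma$. The Laplace transform of this function is $n!\,\lambda^{-n-2}\cc$. As $\cc$ has zero mean, its image under~$\Pi$ has the norm $c_n\sigma^{-n-3/2}\|\cc\|_{L^2}$, where $c_n>0$ depends only on~$n$. Comparing the two bounds, we obtain the main estimate.

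\begin{proposition}\label{prop:Main}
For $n\in\mathbb N_0$ and $\gamma\in(0,\frac18]$ there is an integer~$r$, depending only on $n$, $\gamma$ and the orders of~$\cA$ and~$\cB$, and for each $M\geqslant1$ there is a constant~$C$ with the following property. If $\sigma\geqslant C$ and two solutions of~\eqref{eq:PE} in a domain of the form~\eqref{eq:Domain} satisfy {\rm(A1)--(A4)}, then
$\|\cc\|_{L^2}\leqslant C(\delta+\sigma^{-2\gamma})$.
\end{proposition}

\section{Nonexistence of solutions}\label{sec:Nonexistence}

Let $H=\infty$ and consider two subcritical solutions in $z\geqslant z_*$. We can assume that they have a common time interval and a common exponent~$a$. Put $\gamma=(1-2a)/8$. Since $h$ is unbounded, the domain~\eqref{eq:Domain} exists for every $z_0\geqslant z_*$ and all large~$\sigma$. If $z_0\leqslant(\ln\sigma)^2$, then $h(z_1)=O(\sigma^2\ln\sigma)$. As $2a<1-4\gamma$, the bound~\eqref{eq:Growth} implies (A1) for large~$\sigma$. The assumption (A2) holds by the regularity of the initial state.

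Suppose first that $e^z\VV_0$ and $e^z\vartheta_0/\Theta$ belong to~$\Cb$. We take $n=0$ and $z_0=(\ln\sigma)^2$, so that (A3) is satisfied. The function $\cc=\nabla\chi_0(\cdot,z_0)$ is bounded in~$C^r$ uniformly in~$\sigma$. By~\eqref{eq:PE} and~\eqref{eq:Growth}, the spatial derivatives of~$\vartheta_t$ are $O(1+z)$. The identity
\begin{equation}\label{eq:Base}
\nabla\chi_t(t,\xx,z_0)=\nabla\chi_t(t,\xx,z_*)+\int_{z_*}^{z_0}\nabla\vartheta_t\,\dd z
\end{equation}
then gives (A4) with $\delta=O(t_1z_0^2)\to0$. By Proposition~\ref{prop:Main}, $\|\nabla\chi_0(\cdot,z_0)\|_{L^2}\to0$ as $\sigma\to\infty$.

Suppose next that $\VV_0$ and~$\vartheta_0$ vanish for $z\geqslant z_*$, and fix any $z_0\geqslant z_*$. If some time derivative of $\nabla\chi(\cdot,\cdot,z_0)$ is nonzero at $t=0$, let $n\geqslant0$ be the lowest order of such a derivative. Taylor's formula gives (A4) with a fixed $\cc\ne0$ and $\delta=O(t_1)$, which contradicts Proposition~\ref{prop:Main} for large~$\sigma$. We have thus established the principal result of the paper.

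\begin{theorem}\label{thm:Main}
Let $H=\infty$, and let $(\vv,w,\phi,T)$ and $(\tilde\vv,\tilde w,\tilde\phi,\tilde T)$ be subcritical solutions of~\eqref{eq:PE} in the region $z\geqslant z_*$.
\begin{itemize}\itemsep=0ex
\item[\rm(i)] If $e^z(\tilde\vv_0-\vv_0)$ and $e^z(\tilde T_0-T_0)/\Theta$ belong to~$\Cb$, then $\nabla(\tilde\phi_0-\phi_0)\to0$ in $L^2(\TT)$ as $z\to\infty$.
\item[\rm(ii)] If $\tilde\vv_0=\vv_0$ and $\tilde T_0=T_0$ for $z\geqslant z_*$, then $\p_t^n\nabla(\tilde\phi-\phi)|_{t=0}=0$ for all $n\in\mathbb N_0$ and $z\geqslant z_*$.
\end{itemize}
\end{theorem}

Now let two subcritical solutions in the whole atmosphere have the same initial wind, and let their initial temperatures differ by~$\vartheta_0$ with $e^z\vartheta_0/\Theta\in\Cb$. If they satisfy~\eqref{eq:Ground} with the same~$q_0$, then $\chi_0=\int_{-q_0}^z\vartheta_0\,\dd z'$. If they satisfy~\eqref{eq:Rigid}, then $\int_0^\infty e^{-z}\nabla\cdot\VV\,\dd z=0$ for all~$t$. This identity can be differentiated in time since $\VV_t$ grows at most polynomially in~$z$, and $\VV_t=-\nabla\chi_0$ at $t=0$. Hence $\int_0^\infty e^{-z}\chi_0\,\dd z=\chi_0|_{z=0}+\int_0^\infty e^{-z}\vartheta_0\,\dd z$ is harmonic on~$\TT$ and thus constant. Up to a constant, the limit of~$\chi_0$ as $z\to\infty$ is therefore $\Lambda[\vartheta_0]$, where
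\[
\Lambda[\vartheta]:=\int_{-q_0}^\infty\vartheta\,\dd z\quad\mbox{for~\eqref{eq:Ground}},\qquad
\Lambda[\vartheta]:=\int_0^\infty(1-e^{-z})\vartheta\,\dd z\quad\mbox{for~\eqref{eq:Rigid}}.
\]
By Theorem~\ref{thm:Main}(i), this limit does not depend on~$\xx$.

\begin{corollary}\label{cor:Nonexistence}
Let $H=\infty$ and impose either of the conditions~\eqref{eq:Ground} and~\eqref{eq:Rigid}. Take any regular initial state and any function~$\vartheta$ such that $e^z\vartheta/\Theta\in\Cb$ and $\Lambda[\vartheta]$ is not constant. Replace $T_0$ by $T_0+\varepsilon\vartheta$, keeping the wind and the surface pressure. Then there is at most one $\varepsilon\in\mathbb R$ for which the system~\eqref{eq:PE} has a subcritical solution with these data on some time interval.
\end{corollary}

In particular, if the original state has a subcritical solution, then none of the states with $\varepsilon\ne0$ has one. Every nonzero smooth $\vartheta\geqslant0$ supported in a small ball above the ground is admissible.

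\begin{remark}
Suppose that a solution with such data satisfies~\eqref{eq:Growth} with some finite exponent in place of~$a$. Then $|\vv|+|w|+|T|/\Theta$ itself is not $O(h^a)$ for any $a<1/2$ on any interval $[0,\tau]$. Otherwise the interpolation inequality $\|u\|_{C^j}\leqslant C\|u\|_{C^0}^{1-j/r}\|u\|_{C^r}^{j/r}$ on layers of unit thickness in~$z$, with large~$r$, would show that the solution is subcritical.
\end{remark}

\section{Perturbations of a state of rest}\label{sec:Rest}

Corollary~\ref{cor:Nonexistence} only uses the first of the infinitely many constraints in Theorem~\ref{thm:Main}. Near a state of rest we can exploit all of them. Consider the frictionless adiabatic case with $\phi_s=0$ and $H=\infty$, and let the reference profile be stably stratified,
\[
\Gamma:=\Theta'+\kappa\Theta>0.
\]
Let $\vv_1$ and~$T_1$ be smooth functions on $\TT\times[0,\infty)$ that vanish for $z\geqslant z_*>0$, and put $\phi_1:=\int_0^zT_1\,\dd z'$. Suppose that the data
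\begin{equation}\label{eq:Data}
\vv_0=\varepsilon\vv_1,\quad T_0=\Theta+\varepsilon T_1,\quad q_0=0
\end{equation}
have subcritical solutions for infinitely many values of~$\varepsilon$.

By induction from~\eqref{eq:Sigma}, all space-time derivatives of such a solution grow at most polynomially in~$\zeta$, and so $\p_t$ commutes with~$\cK$. The functions $\p_t^n\mathbf P|_{t=0}$ can thus be computed recursively from~\eqref{eq:Sigma}, and they are polynomials in~$\varepsilon$. We apply Theorem~\ref{thm:Main}(ii) to the solution and the state of rest $(0,0,h,\Theta)$. It shows that for $\zeta>z_*$ these polynomials have infinitely many roots and hence vanish identically. Their terms of degree one in~$\varepsilon$ are obtained from the linearization of~\eqref{eq:Sigma} at the state of rest. In this linearization $\mathbf P=\nabla\psi$ with $\psi=\cJ(S-1)+\Theta q$, and
\begin{equation}\label{eq:Linear}
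\vv_t+f\vv^\bot+\nabla\psi=0,\quad \psi_t=-\Theta(0)w|_{\zeta=0}-\int_0^\zeta\Gamma w\,\dd\zeta',\quad w=\cK\nabla\cdot\vv.
\end{equation}

For a Fourier mode $\kk\ne0$, write~\eqref{eq:Linear} as $U_t=\cL U$ with $U=(\vv,\psi)$ in the Hilbert space with the norm
\[
\|U\|^2=\int_0^\infty e^{-\zeta}\Big(|\vv|^2+\frac{|\psi_\zeta|^2}\Gamma\Big)\dd\zeta+\frac{|\psi(0)|^2}{\Theta(0)}.
\]
The operators~$\cK$ and $\int_0^\zeta$ are bounded on $L^2(e^{-\zeta}\dd\zeta)$ by Young's inequality, and the function~$\Gamma$ is bounded. Hence $\cL$ is bounded. An integration by parts using $e^{-\zeta}\nabla\cdot\vv=-(e^{-\zeta}w)_\zeta$ shows that it is skew-adjoint. Let $\mathcal N$ be the set of those~$U$ for which the $\psi$-component of $\cL^nU$ vanishes on $[z_*,\infty)$ for all $n\geqslant0$. It is a closed invariant subspace, so the restriction of~$\cL$ to~$\mathcal N$ is skew-adjoint. By the above, $(\vv_1,\phi_1)_\kk\in\mathcal N$. We claim that $\cL=0$ on~$\mathcal N$.

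The divergence~$d$ and the vorticity~$\xi$ of~$\vv$ satisfy $d_t=f\xi+|\kk|^2\psi$ and $\xi_t=-fd$, whence
\begin{equation}\label{eq:Divergence}
d_{tt}+f^2d=|\kk|^2\psi_t.
\end{equation}
On~$\mathcal N$, both $\psi_t$ and~$w$ vanish for $\zeta\geqslant z_*$, and $\psi_t=\int_\zeta^{z_*}\Gamma w\,\dd\zeta'$. Applying~$\cK$ to~\eqref{eq:Divergence}, we get
\[
w_{tt}+f^2w=\mathcal Vw,\qquad (\mathcal Vw)(\zeta):=|\kk|^2\int_\zeta^{z_*}e^{\zeta-\zeta'}\int_{\zeta'}^{z_*}\Gamma w\,\dd\zeta''\,\dd\zeta'.
\]
The Volterra operator~$\mathcal V$ on $C[0,z_*]$ has the spectrum~$\{0\}$.

Suppose that $i\varkappa$ with $\varkappa\ne0,\pm f$ lies in the spectrum of $\cL|_{\mathcal N}$. Then there are unit vectors $U_j\in\mathcal N$ with $(\cL-i\varkappa)U_j\to0$. The map $U\mapsto w\in C[0,z_*]$ is bounded, so $(f^2-\varkappa^2-\mathcal V)w_j\to0$, and hence $w_j\to0$ uniformly. The second equation of~\eqref{eq:Linear} gives $\psi_j\to0$, and then the first one gives $\vv_j\to0$, which is a contradiction. Thus $\mathcal N$ is spanned by eigenvectors with the eigenvalues $0$ and~$\pm if$. For an eigenvector with the eigenvalue $\pm if\ne0$, the equation~\eqref{eq:Divergence} implies $\psi=0$, and successively $w=0$, $d=0$, $\xi=0$ and $\vv=0$. The claim follows. Since $\cL U=0$ means that $d=0$ and $f\vv^\bot+i\kk\psi=0$, we obtain the next theorem.

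\begin{theorem}\label{thm:Rest}
Consider the frictionless adiabatic case with $\phi_s=0$, $H=\infty$ and $\Theta'+\kappa\Theta>0$. Let the smooth functions $\vv_1$ and~$T_1$ vanish above some level. Then the data~\eqref{eq:Data} have a subcritical solution for only finitely many~$\varepsilon$, unless the perturbation is geostrophically balanced in the sense that
\[
\nabla\cdot\vv_1=0,\qquad f(\vv_1-\bar\vv_1)^\bot+\nabla\phi_1=0,
\]
where $\bar\vv_1$ is the horizontal mean of~$\vv_1$ and $\phi_1=\int_0^zT_1\,\dd z'$.
\end{theorem}

\begin{remark}
Balanced perturbations have to be excepted. If $f\ne0$ and $\phi_1=\phi_1(y,z)$ has compact support in $z>0$, then the zonal flow $\vv_1=(-\p_y\phi_1/f,0)$ with $T_1=\p_z\phi_1$ gives a steady solution for every~$\varepsilon$.
\end{remark}

\section{Atmospheres of finite height}\label{sec:Finite}

We now show that the assumption $H=\infty$ is necessary. Let $A_\rho$, $\rho>0$, be the space of functions on $\TT\times[0,\infty)$ with finite norm
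\[
[u]_\rho:=\sum_\alpha\frac{\rho^{|\alpha|}}{\alpha!}\sup|\p^\alpha u|.
\]
We call a function \emph{analytic} if it belongs to some~$A_\rho$. Each $A_\rho$ is a Banach algebra, and first derivatives satisfy $[\p u]_{\rho'}\leqslant[u]_\rho/(\rho-\rho')$ for $\rho'<\rho$. The operator~$\cK$ and the restriction to $\zeta=0$ have norms at most one. From $\Theta'=\Theta\cdot(\Theta'/\Theta)$ and $\Theta\leqslant1$, the method of majorants gives $[\Theta]_\rho\leqslant\exp(\rho[\Theta'/\Theta]_\rho)$. Separating the derivatives that contain~$\p_\zeta$ from the other ones, we also have
\begin{equation}\label{eq:J}
[\cJ u]_\rho\leqslant\big(H+\rho[\Theta]_\rho\big)[u]_\rho.
\end{equation}

We use the abstract Cauchy--Kovalevskaya theorem in the following form~\cite{nish77}. Suppose that for all $0<s'<s<s_0$ a map~$\mathcal F$ takes the unit ball of~$A_s$ to~$A_{s'}$ and satisfies
\[
[\mathcal F(Y)-\mathcal F(Y')]_{s'}\leqslant\frac C{s-s'}[Y-Y']_s,\qquad [\mathcal F(0)]_s\leqslant\frac C{s_0-s}.
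\]
Then the problem $Y_t=\mathcal F(Y)$, $Y(0)=0$ has a solution with $[Y(t)]_s<1$ for $0\leqslant t<c(s_0-s)$, where $c>0$ depends only on~$C$ and~$s_0$.

Let $H<\infty$ and suppose that
\begin{equation}\label{eq:AnalyticData}
\Theta'/\Theta,\ \ \phi_s,\ \ \vv_0,\ \ S_0,\ \ q_0,\ \ \cJ(S_0-1)\quad\mbox{have norms at most $M$ in $A_\rho$}.
\end{equation}
By~\eqref{eq:J}, the last norm is finite whenever the other ones are. In~\eqref{eq:Sigma} we substitute
\[
\eta=(1+H)^{-1/2},\quad t=\eta t',\quad Y=(Y^1,Y^2,Y^3)=\big(\vv-\vv_0,\ (S-S_0)/\eta,\ q-q_0\big).
\]
The system takes the form $Y_{t'}=\mathcal P(Y,\p Y)$, where $\p Y$ is the tuple of first spatial derivatives. The map~$\mathcal P$ is composed of products, the operators~$\cK$ and~$\cJ$ and the restriction to $\zeta=0$, and it contains no negative powers of~$\eta$. The operator~$\cJ$ occurs only in the expression $\eta\nabla\cJ(S_0-1)+\eta^2\cJ\nabla Y^2$, and the norm of $\eta^2\cJ$ is bounded independently of~$H$ by~\eqref{eq:J}. Therefore $(Y,Z)\mapsto\mathcal P(Y,Z)$ is bounded and Lipschitz on the unit ball of~$A_s$, uniformly in $s\leqslant\rho/2$ and in~$H$. The above theorem applies with $s_0=\rho/2$ to the system
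\[
Y_{t'}=\mathcal P(Y,Z),\qquad Z_{t'}=\p\big(\mathcal P(Y,Z)\big),\qquad Y(0)=0,\quad Z(0)=0.
\]
Since $(Z-\p Y)_{t'}=0$, its solution gives a solution of~\eqref{eq:Sigma}, which is smooth in time by the equations.

\begin{theorem}\label{thm:Existence}
In the frictionless adiabatic case with $H<\infty$, all data satisfying~\eqref{eq:AnalyticData} have a solution for $0\leqslant t\leqslant c(1+H)^{-1/2}$ such that $\vv$, $S$ and~$q$ are bounded in $A_{\rho/4}$. This bound and the constant $c>0$ depend only on $\kappa$, $f$, $\rho$ and~$M$.
\end{theorem}

In pressure coordinates these solutions are subcritical with $a=0$. If $H=\infty$, then the regular analytic data
\begin{equation}\label{eq:Example}
\phi_s=0,\quad \vv_0=0,\quad q_0=0,\quad S_0=1+\varepsilon e^{-\zeta}\cos x,\qquad 0<\varepsilon<1,
\end{equation}
have no subcritical solution by Corollary~\ref{cor:Nonexistence}, because $\varepsilon=0$ gives the state of rest.

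\begin{corollary}\label{cor:Dichotomy}
Let $\Theta'/\Theta$ be analytic. The frictionless adiabatic primitive equations have a subcritical solution for every regular analytic initial state if and only if the atmosphere has finite height.
\end{corollary}

Proposition~\ref{prop:Main} also limits the time for which solutions can remain of order one in a deep but finite layer. Consider two solutions of the general system~\eqref{eq:PE} on $[0,\tau]\times\TT\times[z_*,z^*)$, where $0\leqslant z_*\leqslant M$, $z^*\leqslant\infty$ and $L:=h(z^*)<\infty$. In the notation of Section~\ref{sec:Estimate}, assume the following.
\begin{itemize}\itemsep=0ex
\item[(B1)] For both solutions, the $C^r$-norms of $\vv$, $w$, $T/\Theta$, $\phi_0-h$ and $\nabla\phi_t|_{z=z_*}$ do not exceed~$M$.
\item[(B2)] The $C^r$-norms of $e^z\VV_0$ and $e^z\vartheta_0/\Theta$ do not exceed~$M$, and $\|\nabla\chi_0(\cdot,z)\|_{L^2}\geqslant1/M$ for $z\geqslant M$.
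\end{itemize}
Here $r$ is the number from Proposition~\ref{prop:Main} for $n=0$ and $\gamma=1/8$, increased by $m+1$. For large~$L$, define $\sigma$ by $100\sigma^2\ln\sigma=\kappa L/2$ and put $z_0=(\ln\sigma)^2$. Then $h(z_0)+\ell/\beta<L$, so the level~$z_1$ in~\eqref{eq:Domain} lies below~$z^*$. Suppose that $\tau\geqslant t_1$. The assumptions (A1)--(A3) are clearly satisfied, and~\eqref{eq:Base} gives (A4) with $\cc=\nabla\chi_0(\cdot,z_0)$ and $\delta=O(t_1z_0)$. For large~$L$, Proposition~\ref{prop:Main} then contradicts (B2). Hence $\tau<t_1=10\sigma^{-1}\ln\sigma$, which leads to the following bound.

\begin{theorem}\label{thm:Lifespan}
There is a constant~$C$ such that {\rm(B1)}, {\rm(B2)} and $L\geqslant C$ imply $\tau\leqslant CL^{-1/2}(\ln L)^{3/2}$. It depends only on $M$, $\kappa$, the orders of~$\cA$ and~$\cB$, and bounds for finitely many derivatives of $f$, $\Theta'/\Theta$, $Q/\Theta$ and the coefficients of~$\cA$ and~$\cB$.
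\end{theorem}

\begin{remark}
Theorem~\ref{thm:Lifespan} includes the viscous equations and involves no upper boundary condition. For an isothermal reference profile with a lid at $p=p_0$, one has $L=|\ln p_0|$. Thus, for data as in (B2), the norms listed in (B1) cannot be bounded uniformly as $p_0\to0$ on any fixed time interval, whatever condition is imposed at the lid.
\end{remark}

To compare Theorems~\ref{thm:Existence} and~\ref{thm:Lifespan}, take the stably stratified profiles $\Theta=(1+e^{z-l})^{-\kappa/2}$ with $l\geqslant0$, for which $H=l+O(1)$, and the data~\eqref{eq:Example} with fixed~$\varepsilon$. They satisfy~\eqref{eq:AnalyticData} with $\rho=1$ uniformly in~$l$. Let $\tau_M(H)$ be the supremum of the times up to which the system~\eqref{eq:Sigma} has a solution with these data and $\|(\vv,S,q)\|_{C^{r+2}}\leqslant M$. Such a solution and the state of rest satisfy (B1) and (B2) with $z_*=M+1$, $z^*=\infty$ and a larger constant independent of~$l$. Indeed, $\phi|_{z=z_*}=\int_0^{z_*+q}\Theta S\,\dd\zeta$, the derivatives $S_t$ and~$q_t$ are bounded in $C^{r+1}$ by~\eqref{eq:Sigma}, and $\chi_0=\varepsilon\cos x\int_0^z\Theta e^{-z'}\dd z'$.

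\begin{corollary}
For this family and each sufficiently large~$M$, there are positive constants $c$ and~$C$ such that
$cH^{-1/2}\leqslant\tau_M(H)\leqslant CH^{-1/2}(\ln H)^{3/2}$
for all large~$H$.
\end{corollary}

\section{Conclusion}\label{sec:Conclusion}

We have shown that the initial value problem for the primitive equations of an atmosphere of infinite height is overdetermined in every subcritical class of solutions. On short times and large vertical scales, the response of the upper atmosphere to a disturbance is governed by the equation $\p_h\p_t^2\chi=\kappa\Delta\chi$, independently of the background flow, the rotation and the eddy dissipation. The adjoint of this equation has solutions that decay both in time and in height, and they produce the constraints of Theorems~\ref{thm:Isothermal} and~\ref{thm:Main}. For the frictionless adiabatic equations with analytic data, finite height is necessary and sufficient for local solvability in these classes.

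The rotation is ineffective here for a different reason than in~\cite{card21}. The transformation found there preserves neither periodicity nor boundedness, and we have not used it. The Coriolis force is simply too slow to act on the time scale $h^{-1/2}$ on which the breakdown occurs at the height~$h$.

The nonexistence results concern solutions with restricted behavior at infinity, namely~\eqref{eq:Uniform} or~\eqref{eq:Growth}. We do not know whether the excluded data have smooth solutions whose winds grow like $h^{1/2}$ or faster, and we make no claim about weak solutions of finite energy. Molecular viscosity, whose kinematic coefficient grows like $1/p$, is not covered either. Finally, the bound of Theorem~\ref{thm:Lifespan} decreases very slowly as the lid is raised. It does not indicate a failure of operational forecast models, but it shows that the upper boundary of a hydrostatic model is an essential part of its formulation.

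\end{document}
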